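\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{\operatorname{Aut}}
\def\SAut{\operatorname{SAut}}
\def\Frac{\operatorname{Frac}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\res{\operatorname{res}}
\def\ord{\operatorname{ord}}
\def\alg{\mathrm{alg}}
\def\K{{\mathbb K}}
\def\G{{\mathbb G}}
\def\TT{{\mathbb T}}
\def\FF{{\mathbb F}}
\def\A{{\mathbb A}}
\def\U{{\mathcal U}}
\def\oo{{\mathfrak o}}
\def\m{{\mathfrak m}}
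\newcommand{\name}[1]{\textsc{#1\/}}

\begin{document}

\title[When is a connected automorphism group nested?]{When is a connected group of automorphisms of an affine variety nested?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible affine variety over an algebraically closed field of any characteristic, and let $G$ be a closed connected subgroup of $\Aut(X)$. We prove that $G$ is nested if and only if any two of its connected unipotent algebraic subgroups generate an algebraic group, and if and only if the product of any two of its unipotent elements is algebraic. In this case $G$ is generated by one torus and its connected unipotent algebraic subgroups. This extends theorems of Perepechko--Regeta and Perepechko on the full automorphism group in characteristic zero to all closed connected subgroups in all characteristics.
\end{abstract}

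\maketitle

\section{Introduction}

The automorphism group of an affine variety is an ind-group in the sense of \name{Shafarevich} \cite{Sh66}, see \cite[Section 5]{FK}. The ind-groups closest to algebraic groups are the \emph{nested} ones, that is, the direct limits of algebraic subgroups. The triangular automorphisms of $\A^n$ form a nested group. The group $\Aut(\A^2)$ is not nested, because a H\'enon map is not \emph{algebraic}: it lies in no algebraic subgroup.

We work over an algebraically closed field $\K$ of arbitrary characteristic, and $X$ is an irreducible affine variety. We write $\SAut(X)$ for the subgroup generated by the $\G_a$-actions, $\Aut_{\alg}(X)$ for the subgroup generated by the connected algebraic subgroups, and $\Aut^\circ(X)$ for the neutral component. In characteristic zero, \name{Perepechko} and \name{Regeta} \cite[Theorem 1.3]{PR1} proved that the following are equivalent:
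\begin{itemize}
\item $\SAut(X)$ is abelian;
\item $\Aut_{\alg}(X)$ consists of algebraic elements;
\item $\Aut_{\alg}(X)$ is closed and nested.
\end{itemize}
In this case $\Aut_{\alg}(X)$ is a semidirect product of a torus and $\SAut(X)$. They conjectured the same for $\Aut^\circ(X)$, and in \cite{PR2} they proved the equivalence of the last two conditions for this group when $\K$ is uncountable. \name{Perepechko} \cite{Pe26} has recently proved the whole conjecture, again in characteristic zero.

These results use that the group contains, together with a $\G_a$-action, all of its replicas. A subgroup of $\Aut(X)$ need not have this property, and commutativity is then no longer the right condition, as the triangular group shows. For subgroups, sufficient conditions are known. An irreducible family of automorphisms through the identity generates an algebraic group if the generated group is commutative \cite[Theorem B]{CRX} or, more generally, solvable \cite[Theorem A]{CKRS}; see also \cite[Theorem B]{KZ}. Over an uncountable field of characteristic zero, a group of unipotent elements generated by $\G_a$-subgroups is nested \cite{Pe23}. The general problem was raised in \cite[Question 9.4.3]{FK}.

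\begin{question}[\name{Furter}--\name{Kraft}]\label{q:FK}
Is a connected ind-group nested as soon as each of its elements is algebraic?
\end{question}

We show that for groups of automorphisms the answer is positive, and that it is enough to test products of two unipotent elements. Let $\U(G)$ denote the subgroup generated by the connected unipotent algebraic subgroups of $G$.

\begin{theorem}\label{main}
For a closed connected subgroup $G\subset\Aut(X)$, the following are equivalent:
\begin{enumerate}[(1)]
\item any two connected unipotent algebraic subgroups of $G$ generate an algebraic group;
\item the product of any two unipotent elements of $G$ is algebraic;
\item every element of $G$ is algebraic;
\item $G$ is nested;
\item $\U(G)$ is closed and nested, and $G=\TT\cdot\U(G)$ for a torus $\TT\subset G$.
\end{enumerate}
In characteristic zero it suffices to require (1) for pairs of $\G_a$-subgroups.
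\end{theorem}

For $G=\Aut^\circ(X)$ this gives back the theorems of \cite{PR1,PR2,Pe26}, with no restriction on the characteristic; see Corollary~\ref{cor:full}. Theorem~\ref{th:local} answers Question~\ref{q:FK} also for connected subgroups that are not closed, and gives a criterion at a single point of $X$.

\begin{remark}
Conditions (1) and (2) do not suffice if $G$ is not closed (Example~\ref{ex:closed}). In positive characteristic one cannot in general restrict (1) to $\G_a$-subgroups (Example~\ref{ex:Witt}). We make no claim about groups of components, or about ind-groups that are not given as automorphism groups.
\end{remark}

The proof has three parts. In Section~\ref{sec:unip} we show, by counting points over finite fields, that a connected group of unipotent elements is solvable. In Section~\ref{sec:limit} we pass from $\U(G)$ to $G$. As in \cite{Pe26}, we expand curves in $G$ at infinity, but we replace the logarithmic derivative used there by a limit group taken modulo $\U(G)$. In Section~\ref{sec:local} we reduce the problem to the automorphisms that fix a point to first order. Such automorphisms are also the source of the non-algebraic elements in \cite[Section 3]{PR1}.

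\section{Preliminaries}

\subsection{Ind-groups}
We refer to \cite{FK} and, for arbitrary characteristic, to \cite[Section 2]{CKRS}. Put $A=\mathcal O(X)$, with the action $gf=f\circ g^{-1}$. A set of linear operators on $A$ is \emph{bounded} if the images of each $f\in A$ span a finite-dimensional space. A subset $V\subset\Aut(X)$ is \emph{bounded} if $V\cup V^{-1}$ is a bounded set of operators. The closed bounded subsets are affine varieties, possibly reducible, and a subset of $\Aut(X)$ is closed if it meets each of them in a closed set. By a \emph{constructible} subset we mean a constructible subset of one of them.

The \emph{algebraic subgroups} are the closed bounded subgroups. The closure of a bounded subgroup is algebraic, and a bounded subgroup generated by connected algebraic subgroups is itself a connected algebraic subgroup. A closed subgroup is \emph{nested} if each of its bounded subsets generates a bounded subgroup.

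For any subgroup $\Gamma\subset\Aut(X)$, let $\Gamma^\circ$ be the union of the irreducible constructible subsets of $\Gamma$ that contain $1$. It is a normal subgroup, and $\Gamma$ is \emph{connected} if $\Gamma=\Gamma^\circ$. If $\Gamma$ is closed, then $\Gamma^\circ$ is its usual neutral component and is closed. The closure and the derived group of a connected group are connected. Each bounded subset of a closed connected group lies in an irreducible closed bounded subset containing $1$ \cite[Lemma 2.1]{CKRS}. If the group is also nested, the subset therefore lies in a connected algebraic subgroup.

If $\Gamma$ is connected, then a finite orbit in $A$ is a point. Hence $A^\Gamma$ is algebraically closed in $A$, and a strict inclusion between two such algebras increases the transcendence degree.

\begin{lemma}\label{lem:ext}
Let $M\subset\Aut(X)$ be a closed nested subgroup.
\begin{enumerate}[(a)]
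\item If $M$ is normal in a subgroup $\Gamma$, and $\Gamma=WM$ with $W$ bounded, then each bounded subset of $\Gamma$ generates a bounded group.
\item If an algebraic subgroup $D$ normalizes $M$, then $DM$ is closed and nested.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Enlarge $W\subset\Gamma$ so that it is symmetric and contains $1$ and the given subset. The group $M_1=\langle M\cap W^3\rangle$ is bounded, and $W^2\subset WM_1$. The group $M_2$ generated by all $wM_1w^{-1}$, $w\in W$, is bounded too. It is normalized by $W$, since $W^2\subset WM_1$. So $WM_2$ is a bounded subgroup.

(b) Let $V$ be closed and bounded. The $D$-conjugates of $M\cap DV$ generate a bounded group. If $M_1$ is its closure, then $DM_1$ is an algebraic subgroup of $DM$ containing $V\cap DM$.
\end{proof}

The next lemma goes back to \name{Ramanujam} and \name{Popov}, see \cite{Po} and \cite[Proposition 2.3]{CKRS}.

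\begin{lemma}\label{lem:orbits}
Let $\Gamma$ be connected and $m\ge1$. The orbits of $\Gamma$ on $X^m$ are irreducible and locally closed, and there is an irreducible constructible $V\subset\Gamma$ with $Vy=\Gamma y$ for all $y\in X^m$. If $\Gamma$ is a directed union of connected algebraic subgroups, then $V$ can be chosen among them.
\end{lemma}
\begin{proof}
Let $V$ run through the irreducible constructible subsets of $\Gamma$ containing $1$, or through the given subgroups. For a closed irreducible $Y\subset X^m$, choose $V$ so that $R_V=\{(y,vy)\mid y\in Y,\ v\in V\}$ has maximal dimension. Its closure contains every $R_{V'}$, so it is stable under $\Gamma$ acting on the second factor. Let $R_0\subset R_V$ be open and dense in this closure. The open set $\Gamma R_0$ is a finite union of translates of $R_0$, so it lies in some $R_{V'}$. Hence $V'y=\Gamma y$ for general $y\in Y$, and we conclude by Noetherian induction. Taking for $Y$ a point gives the first assertion.
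\end{proof}

\subsection{Unipotent elements and flags}
An automorphism $u$ is \emph{unipotent} if $u-1$ is locally nilpotent on $A$. In characteristic $p$ this means that the order of $u$ is a power of $p$. We say that $g$ \emph{fixes $x\in X$ to first order} if $gx=x$ and $g$ acts trivially on $A/\m_x^2$. This is a closed condition on $g$.

\begin{definition}
For a subgroup $\Gamma$ and a finite set $S\subset X$ we put
\[\Gamma[S]=\{g\in\Gamma\mid g\text{ fixes each }x\in S\text{ to first order}\}^\circ,\qquad \Gamma[x]=\Gamma[\{x\}].\]
\end{definition}

\begin{lemma}\label{lem:first}
An algebraic element $g$ that fixes a point $x$ to first order is unipotent.
\end{lemma}
\begin{proof}
The operator $g-1$ is nilpotent on each $A/\m_x^n$. By Krull's theorem, every finite-dimensional $g$-stable subspace of $A$ embeds into one of these quotients.
\end{proof}

A \emph{flag} in a vector space $A$ is an increasing chain of subspaces $A_\alpha$, indexed by the ordinals $\alpha\le\beta$, with $A_0=0$, $A_\beta=A$, and $A_\lambda=\bigcup_{\alpha<\lambda}A_\alpha$ for limit ordinals $\lambda$. An operator $u$ is \emph{unitriangular} if $(u-1)A_{\alpha+1}\subset A_\alpha$ for all $\alpha<\beta$.

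\begin{lemma}\label{lem:triang}
Given a bounded set of unitriangular operators, each finite-dimensional subspace of $A$ lies in a finite-dimensional subspace stable under all of them. In particular, the unitriangular elements of $\Aut(X)$ form a closed nested subgroup of unipotent elements.
\end{lemma}
\begin{proof}
We use transfinite induction. If $f\in A_{\alpha+1}$, then the elements $(u-1)f$ span a finite-dimensional subspace of $A_\alpha$. It lies in a finite-dimensional stable subspace $E$, and $E+\K f$ is stable.
\end{proof}

We call a subgroup \emph{ind-unipotent} if it is a directed union of connected unipotent algebraic subgroups.

\begin{lemma}\label{lem:flag}
Let $\Gamma\subset\Aut(X)$ be ind-unipotent.
\begin{enumerate}[(a)]
\item If $\Gamma$ acts non-trivially on a stable subalgebra $B\subset A$, then there is a non-trivial $\G_a$-action on $B$, induced by elements of $\Gamma$, that commutes with $\Gamma$.
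\item $\Gamma$ is unitriangular for a flag in $A$ that is stable under the normalizer of $\Gamma$.
\item If $\Gamma\ne1$, then $A^{[\Gamma,\Gamma]}\ne A^\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:orbits}, a connected unipotent algebraic subgroup $U\subset\Gamma$ has the same orbits on $X^2$ as $\Gamma$.

(a) The quotient $U|_B$ of $U$ acting on $B$ is non-trivial, so it has a central subgroup $\G_a$. Let $z\in U$ map to this subgroup, and let $g\in\Gamma$, $x\in X$. Choose $u\in U$ with $ux=gx$ and $uzx=gzx$. For $f\in B$ we get $f(gzx)=f(uzx)=f(zux)=f(zgx)$.

(b) We first show, by induction on $\dim U|_B$, that $\Gamma$ is unitriangular for some flag in $B$. This is clear if $\Gamma$ acts trivially. Otherwise write the action from (a) as $f\mapsto\sum_j\partial_j(f)s^j$, $s\in\G_a$, and let $B_j$ consist of the $f$ for which this polynomial has degree at most $j$. The operators $\partial_j$ commute with $\Gamma$, and $\partial_j$ embeds $B_j/B_{j-1}$ into $B_0=B^{\G_a}$. By induction $B_0$ has a flag as required. Hence so does each $B_j/B_{j-1}$, and we concatenate these flags.

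Taking $B=A$, we see that every non-zero quotient of the $\Gamma$-module $A$ has non-zero invariants. So the rule $A_{\alpha+1}/A_\alpha=(A/A_\alpha)^\Gamma$ defines a flag, and this flag is stable under the normalizer.

(c) For this flag $A_2\ne A_1=A^\Gamma$, and $\Gamma$ acts commutatively on $A_2$.
\end{proof}

\section{The case: all elements are unipotent}\label{sec:unip}

In this section $\Gamma\subset\Aut(X)$ is a connected subgroup consisting of unipotent elements.

\begin{proposition}\label{pr:Kolchin}
The group $\Gamma$ is solvable, of derived length at most $\dim X$.
\end{proposition}

For groups generated by $\G_a$-subgroups over an uncountable field of characteristic zero, this follows from \cite{Pe23} and \cite{KZ}, where the proofs use derivations. We count fixed points of finite $p$-groups instead, in the manner described by \name{Serre} \cite{Se}. A map is \emph{constructible} if its graph is. We use the following standard facts, see \cite[Sections 3.2 and 7.4]{Ma}.
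\begin{enumerate}[(i)]
\item The classes of a constructible equivalence relation are the fibres of a constructible map to an affine space. On a dense open subset of an irreducible variety, a constructible map is a morphism, up to a power of Frobenius.
\item The finite members of a constructible family of sets have bounded size.
\item A constructible group is constructibly isomorphic to an algebraic group.
\item If a first-order statement with parameters in a finitely generated subring $R\subset\K$ holds in $\K$, then it holds in $\overline{\FF}_q$ after a suitable specialization $R\to\FF_q$ to a finite field. This follows from the elimination of quantifiers.
\end{enumerate}

A \emph{$\Gamma$-space} is the quotient $\Omega$ of an orbit $O\subset X^m$ by a $\Gamma$-invariant constructible equivalence relation $\equiv$. By (i) we regard $\Omega$ as a constructible set. The orbits in $\Omega^l$ are again $\Gamma$-spaces, and so are the quotients of $\Omega$ by invariant constructible equivalence relations.

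The relation $\equiv$ is closed in $O\times O$. Indeed, by (i) it is closed in $O'\times O'$ for a dense open $O'\subset O$. Given $y,y'\in O$, a general element of the set $V$ from Lemma~\ref{lem:orbits} moves both points into $O'$. It follows that a finite orbit in $\Omega$ of a connected subgroup of $\Gamma$ is a point. In particular, a finite $\Gamma$-space is a point.

Let $\Gamma_\omega$ be the stabilizer of $\omega\in\Omega$. Lemma~\ref{lem:orbits} for $X^{2m}$ gives a constructible $V\subset\Gamma$ with
\begin{equation}\label{eq:family}
\Gamma_\omega\,\omega'=(V\cap\Gamma_\omega)\,\omega'\qquad\text{for all }\omega,\omega'\in\Omega.
\end{equation}
The constructible set $V\cap\Gamma_\omega$ meets finitely many cosets of $(\Gamma_\omega)^\circ$. Therefore
\begin{equation}\label{eq:finite}
\Gamma_\omega\,\omega'\text{ is finite}\iff(\Gamma_\omega)^\circ\text{ fixes }\omega'.
\end{equation}

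\begin{lemma}\label{lem:count}
If $\Omega$ is an infinite $\Gamma$-space and $\omega\in\Omega$, then $\Gamma_\omega$ has infinitely many finite orbits on $\Omega$.
\end{lemma}
\begin{proof}
Otherwise $\Delta=(\Gamma_\omega)^\circ$ has a finite number $\nu\ge1$ of fixed points. For a finite set $\Phi\subset\Gamma$ put
\[\Omega_\Phi=\{\omega'\in\Omega\mid |\Phi\omega'|\le\nu\}.\]
The preimage of $\Omega_\Phi$ in $O$ is closed, and it decreases as $\Phi$ grows. Since $O$ is Noetherian, there are finite sets $\Phi_1\subset\Delta$ and $\Phi_1\subset\Phi_2\subset\Gamma$ with $\Omega_{\Phi_1}=\Omega^\Delta$ and $\Omega_{\Phi_2}=\emptyset$.

Fix generators $x_1,\ldots,x_r$ of $A$. Choose a finitely generated subring $R\subset\K$ over which $X$, $O$, the map $O\to\Omega$, the $\nu$ fixed points, and the elements of $\Phi_2^{\pm1}$ are defined. The ring $A_R=R[x_1,\ldots,x_r]\subset A$ is stable under $\langle\Phi_2\rangle$, and we use it as a model of $X$. By (iv) there is a specialization $R\to\FF_q$ after which the following remain true: the elements of $\Phi_2$ preserve $O$ and induce permutations of $\Omega$; the set $\Omega_{\Phi_2}$ is empty; and $\Omega_{\Phi_1}$ consists of $\nu$ distinct $\FF_q$-points fixed by $\Phi_1$.

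Let $p$ be the characteristic of $\FF_q$. For $g\in\langle\Phi_2\rangle$, the operator $g-1$ is locally nilpotent on $A_R$, hence on $A_R\otimes_R\FF_q$. So the specialization of $g$ has $p$-power order. The induced permutation of the specialized $\Omega$ commutes with the Frobenius map of $\FF_q$. Thus $\langle\Phi_2\rangle$ acts on the finite set $\Omega(\FF_q)$ through a $p$-group.

Let $p^a$ be the least power of $p$ exceeding $\nu$. It divides the size of every orbit of $\langle\Phi_2\rangle$ on $\Omega(\FF_q)$. It also divides the size of every orbit of $\langle\Phi_1\rangle$ other than the $\nu$ fixed points. Hence $p^a$ divides $\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:Kolchin}]
It suffices to show that $[\Gamma,\Gamma]$ is not transitive on any infinite $\Gamma$-orbit $O\subset X$. Indeed, its orbits in $O$ are permuted transitively by $\Gamma$, so they then have dimension less than $\dim O$, and we repeat the argument with $[\Gamma,\Gamma]$ in place of $\Gamma$.

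Among the infinite $\Gamma$-spaces that are quotients of $O$, choose $\Omega$ of least dimension. Write $\omega\sim\omega'$ if $\Gamma_\omega\,\omega'$ is finite. This invariant relation is constructible by \eqref{eq:family} and (ii). It is symmetric, as it says that the orbit of $(\omega,\omega')$ has dimension $\dim\Omega$. It is transitive, as by \eqref{eq:finite} it says that $(\Gamma_\omega)^\circ\subset(\Gamma_{\omega'})^\circ$. Its classes are infinite by Lemma~\ref{lem:count}. By the choice of $\Omega$, the quotient $\Omega/{\sim}$ is finite, hence a point.

So all orbits of $\Gamma_\omega$ on $\Omega$ are finite, of size at most some $\delta$ by (ii). Given $g_0,\ldots,g_\delta\in\Gamma_\omega$, the closed sets $\{y\in O\mid g_iy\equiv g_jy\}$, $i\ne j$, cover the irreducible variety $O$. Hence two of the $g_i$ agree on $\Omega$. Thus the image $H$ of $\Gamma$ in the permutation group of $\Omega$ has finite stabilizers, and it acts simply transitively on some orbit in $\Omega^l$, of dimension $\dim\Omega$. We identify $H$ with this orbit. By Lemma~\ref{lem:orbits} a constructible subset of $\Gamma$ maps onto $H$, so the group law is constructible. By (iii) we may regard $H$ as an algebraic group, and $H/P$ is a $\Gamma$-space for each closed subgroup $P$.

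Taking $P=H^\circ$, we see that $H$ is connected. If $H$ is not solvable, let $P$ be the preimage of a Borel subgroup of its semisimple quotient. Then $H/P$ is infinite, and $P$ has just one finite orbit on it, contrary to Lemma~\ref{lem:count}. So $H$ is solvable, and $\dim[H,H]<\dim H=\dim\Omega$. Therefore $[\Gamma,\Gamma]$ is transitive neither on $\Omega$ nor on $O$.
\end{proof}

\section{The case: $\U(G)$ is a directed union of algebraic groups}\label{sec:limit}

In this section $G\subset\Aut(X)$ is a closed subgroup. We write $R_u$ for the unipotent radical.

\begin{definition}
A closed normal subgroup $M\subset G$ is \emph{admissible} in $G$ if there are a $G$-stable flag in $A$ and a connected algebraic subgroup $H$ such that $M=HN$ and $R_u(H)\subset N$, where $N$ is the group of unitriangular elements of $M$.
\end{definition}

Here $N$ is normal in $G$, and $M$ is nested by Lemmas~\ref{lem:triang} and~\ref{lem:ext}. We may replace $H$ by any connected algebraic group $H'$ with $H\subset H'\subset M$. Indeed, $H'/(H'\cap N)$ is an image of $H/(H\cap N)$, so it is reductive.

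\begin{proposition}\label{pr:limit}
Assume that $G$ is connected and that any finitely many of its connected unipotent algebraic subgroups generate an algebraic group. Then $G$ is nested. Moreover, $G$ is admissible in every closed subgroup of $\Aut(X)$ in which it is normal.
\end{proposition}

A quotient of ind-groups is not in general known to be an ind-group. The next lemma constructs the finite-dimensional pieces of $G/M$ that we need.

\begin{lemma}\label{lem:quot}
Let $M$ be admissible in $G$, let $V\subset G$ be bounded, and let $T\subset G$ be a torus, possibly trivial. There are a closed bounded set $Z\subset G$ containing $V\cup\{1\}$ and an algebraic subgroup $M_Z\subset M$, both stable under conjugation by $T$, such that:
\begin{enumerate}[(a)]
\item left multiplication makes $Z$ a principal $M_Z$-bundle $\pi\colon Z\to Y$ over an affine variety, and the fibres of $\pi$ are the sets $Z\cap Mz$, $z\in Z$;
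\item $MZ$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ext}, the group $\langle H,T\rangle$ is algebraic. Replacing $H$ by $(\langle H,T\rangle\cap M)^\circ$, we may assume that $T$ normalizes $H$. We enlarge $V$ so that $1\in V$, $HV=V$, and $V$ is stable under conjugation by $T$.

Choose splittings $A_{\alpha+1}=A_\alpha\oplus A^\alpha$, so that $A=\bigoplus A^\alpha$. For $g\in G$ let $\bar g\in\GL(A)$ be the block-diagonal part of $g$, and put $\rho(g)=g\bar g^{-1}$. This is a unitriangular linear operator, and
\[\rho(ug)=u\rho(g)\qquad\text{for }u\in N.\]
For each $f\in A$, the map $g\mapsto\rho(g)f$ is a morphism from any closed bounded subset of $G$ to a finite-dimensional subspace of $A$.

The operators $h\rho(v)h^{-1}$, where $h\in HT$ and $v\in V$, are unitriangular and form a bounded set. Start with a finite-dimensional $HT$-stable subspace generating the algebra $A$, and let $E$ be the smallest subspace that contains it and is stable under these operators. Then $E$ is $HT$-stable, and it is finite-dimensional by Lemma~\ref{lem:triang}. Put
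\[N_E=\{u\in N\mid uE=E\},\qquad M_Z=HN_E,\qquad Z=\overline{M_ZV}=\overline{N_EV}.\]
The groups $N_E$ and $M_Z$ are algebraic, and $\rho(z)E=E$ for all $z\in Z$. Suppose that $z$ and $huz$ lie in $Z$, where $h\in H$ and $u\in N$. Then $uz\in Z$, so $u=\rho(uz)\rho(z)^{-1}$ lies in $N_E$. Thus $Z\cap Mz=M_Zz$.

(a) The flag induces a finite flag in $E$. Let $P\subset\GL(E)$ be its unitriangular group. It contains $N_E^\circ$ as a closed subgroup. The quotient $N_E^\circ\backslash P$ is affine, and a principal bundle with connected unipotent structure group over an affine variety is trivial. So there is an $N_E^\circ$-equivariant morphism $P\to N_E^\circ$. Composing it with $z\mapsto\rho(z)|_E$, we obtain $Z\cong N_E^\circ\times Z'$, where the closed subvariety $Z'\subset Z$ is the fibre over $1$.

The group $M_Z/N_E^\circ$ has reductive neutral component and acts on the affine variety $Z'\cong N_E^\circ\backslash Z$. The action is free in the sense of \cite{MFK}. Indeed, the map $(m,z)\mapsto(m\cdot z,z)$ is an isomorphism onto the closed subvariety $\{(z',z)\mid z'z^{-1}\in M_Z\}$ of $Z'\times Z'$, with inverse $(z',z)\mapsto(z'z^{-1}N_E^\circ,z)$. By \cite[Amplification 1.3, Appendix 1.C, and Proposition 0.9]{MFK}, $Z'$ is a principal bundle over its affine quotient $Y$. This gives (a).

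(b) We have $MZ=NZ$. As $N$ is nested, it suffices to show that $N_1Z$ is closed for every algebraic subgroup $N_1\subset N$. Let $Z_1$ be its closure. Choose a finite-dimensional $E_1\supset E$ stable under $N_1$ and $\rho(Z)$, and let $P_1\subset\GL(E_1)$ be the unitriangular group. The morphism $\theta(g)=\rho(g)E$ sends $Z_1$ to the orbit $P_1\cdot E$ in the Grassmannian of $E_1$. This orbit is affine, and $N_1\cdot E$ is closed in it by the Kostant--Rosenlicht theorem. So $\theta$ maps $Z_1$ equivariantly onto $N_1\cdot E$.

The multiplication map $N_1\times\theta^{-1}(E)\to Z_1$ is a base change of the faithfully flat orbit map $N_1\to N_1\cdot E$, so it is open and surjective. Since $N_1Z\cap\theta^{-1}(E)=Z$, the preimage of $N_1Z$ is the closed set $N_1\times Z$. Hence $N_1Z$ is closed.
\end{proof}

Let $M$ be admissible in $G$, and let $\gamma\colon C\to G$ be a morphism from a smooth irreducible affine curve. Apply Lemma~\ref{lem:quot} to $V=\gamma(C)^{-1}\gamma(C)$ and a torus $T$. Embed $Y$ as a closed $T$-stable subvariety of a finite-dimensional $T$-module, with $\pi(1)=0$, and put
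\[F\colon C\times C\to Y,\qquad F(c,c')=\pi\big(\gamma(c)^{-1}\gamma(c')\big).\]
Fix a point of the smooth projective model of $C$ and a local parameter $t$ there. Let $\tau$ be the same parameter on the second factor. The coordinates of $F$ lie in $\K((t))\otimes_\K\K((\tau))$, so
\[F(t,\tau)=\sum_{i,j}F_{ij}\,t^i\tau^j,\]
where the exponents are bounded below.

Let $L$ be an algebraic closure of $\K((t))$, with a fixed compatible system of roots of $t$. Let $\oo\subset L$ be the valuation ring; its residue field is $\K$. Suppose that $\tau_0\ne0$ lies in the maximal ideal of $\oo$ and that $F(t,\tau_0)\in Y(\oo)$. We then call the residue of $F(t,\tau_0)$ a \emph{limit value}. The following lemma is a version, modulo $M$, of the group attached to an unbounded curve by \name{Peterzil} and \name{Steinhorn} \cite{PS}; see \cite{KSY} for linear algebraic groups.

\begin{lemma}\label{lem:PS}
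There is an algebraic subgroup $D\subset G$ that contains $\pi^{-1}(y)$ for every limit value $y$.
\end{lemma}
\begin{proof}
Let $g=\gamma(t)\in G(L)$, and let $\Sigma$ be the group of $\K$-automorphisms of $L$ that preserve $\oo$. For $\sigma\in\Sigma$, both $g$ and $\sigma(g)$ are images of $L$-points of $C$. So $\kappa(\sigma)=g^{-1}\sigma(g)$ lies in $Z(L)$, and
\[\kappa(\sigma\sigma')=\kappa(\sigma)\,\sigma(\kappa(\sigma')).\]
The subgroup $Q=M(L)G(\oo)$ of $G(L)$ is $\Sigma$-stable. As $M(L)\cap G(\oo)=M(\oo)$, taking residues defines a $\Sigma$-invariant homomorphism $\res\colon Q\to G/M$ of abstract groups. Hence the $\sigma$ with $\kappa(\sigma)\in Q$ form a subgroup, on which $\res\circ\kappa$ is a homomorphism. Let $\Theta/M$ be its image, where $M\subset\Theta\subset G$.

If $\kappa(\sigma)=mg_0$ with $m\in M(L)$ and $g_0\in G(\oo)$, then $g_0$ is an $L$-point of the closed set $MZ$. So its residue lies in $MZ=ZM$. Therefore $\Theta=(\Theta\cap Z)M$. By Lemma~\ref{lem:ext}(a), $\Theta\cap Z$ lies in an algebraic subgroup $D\subset G$.

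Let $y$ be the residue of $F(t,\tau_0)$. The field $\K((t))(\tau_0)$ is complete and discretely valued with residue field $\K$, so it is finite over $\K((\tau_0))$. Thus the isomorphism $\K((t))\to\K((\tau_0))$ extends to an automorphism $\sigma$ of $L$. It preserves $\oo$, because the valuation of a complete field extends uniquely. We have $\pi(\kappa(\sigma))=F(t,\tau_0)\in Y(\oo)$. Since $\pi$ is smooth and $\oo$ is henselian, any $z\in\pi^{-1}(y)$ is the residue of a point $\tilde z\in Z(\oo)$ lying over $F(t,\tau_0)$. Then $\kappa(\sigma)\in M_Z(L)\tilde z$, whence $z\in\Theta\cap Z$.
\end{proof}

\begin{lemma}\label{lem:poles}
Assume that $\U(G)\subset M$.
\begin{enumerate}[(a)]
\item We have $F_{ij}=0$ whenever $i+j<0$.
\item If $M$ contains every connected algebraic subgroup of $G$, then $F_{ij}=0$ whenever $j<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be as in Lemma~\ref{lem:PS}.

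(a) Since $F(t,t)=0$, we can write
\[F\big(t,t(1+s)\big)=\sum_d t^d\sum_{i+j=d}F_{ij}(1+s)^j=\sum_{n\ge1}c_n(t)s^n,\]
where the orders of the Laurent series $c_n$ are bounded below. If (a) fails, then some $c_n$ has a pole. So $r=\max_n(-\ord(c_n)/n)$ exists and is a positive rational number. For $a\in\K$ the point
\[F\big(t,t(1+at^r)\big)=\sum_{n\ge1}c_n(t)\,t^{rn}a^n\]
lies in $Y(\oo)$, and its residue is a non-constant polynomial in $a$. We obtain a non-constant morphism $\A^1\to Y$ whose image consists of limit values.

The smooth variety $\A^1\times_YZ$ is a principal $M_Z$-bundle over $\A^1$, and its image in $Z$ lies in $D$. Its map to $D/(D\cap M)$ is $M_Z$-invariant, so it descends to a morphism $\A^1\to D/(D\cap M)$. This morphism is not constant, because distinct fibres of $\pi$ lie in distinct cosets of $M$. But the neutral component of $D/(D\cap M)$ is a torus, since $\U(D)\subset M$. This is a contradiction.

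(b) Otherwise let $\mu$ be the minimum of $i/|j|$ over the pairs with $F_{ij}\ne0$ and $j<0$. By (a) we have $\mu\ge1$, and $i+\mu j\ge0$ whenever $F_{ij}\neq0$. For $a\in\K^\times$ the point $F(t,at^\mu)$ therefore lies in $Y(\oo)$. Its residue is the non-constant Laurent polynomial $\sum_{i+\mu j=0}F_{ij}a^j$. So there are infinitely many limit values, and $D$ meets infinitely many cosets of $M$. This contradicts $D^\circ\subset M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:limit}]
A torus in $\Aut(X)$ has dimension at most $\dim X$. Hence the reductive quotients of connected algebraic subgroups have bounded dimension.

\emph{Step 1: an admissible subgroup containing $\U(G)$} (cf.\ \cite[Section 2]{KPZ}). The groups generated by finitely many connected unipotent algebraic subgroups of $G$ form a directed family of connected algebraic groups. Let $\mathcal H$ consist of the members $H$ for which $\dim H/R_u(H)$ is maximal. If a member $H'$ contains $H\in\mathcal H$, then the image of $H$ in $H'/R_u(H')$ has dimension at least $\dim H/R_u(H)$. So
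\[H'\in\mathcal H,\qquad H'=HR_u(H'),\qquad R_u(H)\subset R_u(H').\]
Thus $\Gamma=\bigcup_{H\in\mathcal H}R_u(H)$ is ind-unipotent, and $\U(G)=H\Gamma$ for any $H\in\mathcal H$.

Fix the flag given by Lemma~\ref{lem:flag}(b) for $\Gamma$. It is stable under the normalizer of $G$. Let $N$ be the group of all unitriangular elements of $G$. Then $\U(G)N=HN$ is normal in $G$ and closed by Lemma~\ref{lem:ext}(b), so it is admissible. Among the subgroups $M=HN\supset\U(G)$ that are admissible for this flag, choose one with $\dim H/(H\cap N)$ maximal. It suffices to prove that $M=G$.

\emph{Step 2: $M$ contains every torus of $G$.} Let $T$ be the image of a homomorphism $\lambda\colon\G_m\to G$, and let $h\in G$. Take $C=\G_m$ and $\gamma(t)=\lambda(t)h\lambda(t)^{-1}$, and put
\[w(a)=\gamma(1)^{-1}\gamma(a)=h^{-1}\lambda(a)h\lambda(a)^{-1}.\]
Then $\gamma(t)^{-1}\gamma(\tau)=\lambda(t)w(\tau/t)\lambda(t)^{-1}$. Hence
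\[F(t,\tau)=\sum_d t^df_d(\tau/t),\]
where the Laurent polynomial $f_d$ is the component of weight $d$ of $\pi\circ w$. Lemma~\ref{lem:poles}(a), applied at $0$ and at $\infty$, shows that $f_d=0$ for $d\ne0$. So $T$ fixes $\pi(w(a))$, which means that $w(a)$ commutes with $T$ modulo $M$. Therefore $h^{-1}Th$ commutes with $T$ modulo $M$, for every $h\in G$.

Let $T_1,\ldots,T_k$ be conjugates of $T$ in $G$. Then $T_1\cdots T_kM$ is a group, so $H'=\langle H,T_1,\ldots,T_k\rangle$ is a connected algebraic group by Lemma~\ref{lem:ext}(a). Since $R_u(H')\subset\U(G)\subset M$, we have
\[R_u(H')\subset R_u\big((H'\cap M)^\circ\big)\subset N.\]
So $H'/(H'\cap N)$ is reductive, and we can choose the $T_i$ to maximize its dimension. Then $H'N$ contains all conjugates of $T$. It is generated by them and by $M$, so it is normal, and hence admissible. By the choice of $M$ we get $H'N=M$ and $T\subset M$.

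\emph{Step 3.} A connected algebraic group $D$ is the product of a maximal torus and $\U(D)$. So $M$ contains every connected algebraic subgroup of $G$. Given $g\in G$, choose a curve $\gamma\colon C\to G$ through $g$ with $\gamma(c_0)=1$ for some $c_0$. By Lemma~\ref{lem:poles}(b), the map $F(c_0,\cdot)$ has no pole on the projective model of $C$. So it is constant, and $g\in M$.
\end{proof}

\begin{corollary}\label{cor:ext}
Let $\Gamma$ be a connected subgroup with closure $G$, and let $M\subset G$ be a closed connected normal nested subgroup. Then $G$ is nested in each of the following cases:
\begin{enumerate}[(a)]
\item $M\supset[\Gamma,\Gamma]$;
\item $M\supset\Gamma[S]$ for a finite set $S\subset X$.
\end{enumerate}
In particular, the closure of a connected solvable subgroup is nested.
\end{corollary}
\begin{proof}
(a) As $M$ is closed, $G/M$ is commutative. For algebraic subgroups $U_1,\ldots,U_k\subset G$, the set $U_1\cdots U_kM$ is therefore a group. So Lemma~\ref{lem:ext}(a) and Proposition~\ref{pr:limit} apply. Induction on the derived length gives the last assertion, which also follows from \cite[Theorem A]{CKRS}.

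(b) By Proposition~\ref{pr:limit}, $M$ is admissible in $G$. For an irreducible constructible $V\subset\Gamma$ put $d(V)=\dim\pi(V)$, with $\pi$ as in Lemma~\ref{lem:quot}. This number depends only on the partition of $V$ by the cosets of $M$. So it does not depend on $Z$, and $d(gV)=d(V)$ for $g\in\Gamma$.

Let $x_1,\ldots,x_r$ generate $A$. Send $g\in V$ to the classes of $gx_1,\ldots,gx_r$ in $J=\bigoplus_{x\in S}A/\m_x^2$. If $g$ and $g'$ have the same image, then $g'g^{-1}$ fixes $S$ to first order. Each fibre is constructible, so it meets only finitely many cosets of $\Gamma[S]$, and hence of $M$. Thus $d(V)\le r\dim J$.

Choose $V$ with $d(V)$ maximal. Given $g\in\Gamma$, take an irreducible constructible $W\subset\Gamma$ containing $1$ and $g$, and take $Z\supset WV$. The constructible sets $\pi(V)$ and $\pi(gV)$ are dense in the irreducible set $\pi(WV)$, so they meet. Hence $\Gamma M=VV^{-1}M$. By Lemma~\ref{lem:ext}, the set $V$ lies in an algebraic subgroup $D\subset G$, and $DM$ is closed and nested. As $DM\supset\Gamma$, we get $G=DM$.
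\end{proof}

\section{The case: a first-order stabilizer is nested}\label{sec:local}

\begin{proposition}\label{pr:local}
Let $\Gamma\subset\Aut(X)$ be a connected subgroup. If the closure of $\Gamma[x]$ is nested for some $x\in X$, then the closure of $\Gamma$ is nested.
\end{proposition}
\begin{proof}
We use descending induction on the transcendence degree of $A^\Gamma$. For a non-empty finite set $S\subset\Gamma x$, let $\Delta_S$ be the closure of $\Gamma[S]$. It is connected and nested, hence ind-unipotent by Lemma~\ref{lem:first}. By Lemma~\ref{lem:orbits} and the Kostant--Rosenlicht theorem, its orbits in $X$ are closed and irreducible. Put $B_S=A^{[\Delta_S,\Delta_S]}$.

As $S$ grows, $\Delta_S$ decreases and $B_S$ increases. So we can choose $S$ such that the dimension of a general orbit of $\Delta_S$ is minimal and the transcendence degree of $B=B_S$ is maximal. If $\Delta_S=1$, we apply Corollary~\ref{cor:ext}(b) with $M=1$. Otherwise $B\supsetneq A^{\Delta_S}\supset A^\Gamma$ by Lemma~\ref{lem:flag}(c).

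Let $g\in\Gamma$. The sets $gS$ and $S'=S\cup gS$ have the same extremal properties as $S$. Hence $gB=B_{gS}=B_{S'}=B$, and the groups $\Delta_S$, $\Delta_{gS}$, $\Delta_{S'}$ have the same general orbits. Take $a\in\Delta_S$, $b\in\Delta_{gS}$, $f\in B$, and a general point $y\in X$. There are $a',b'\in\Delta_{S'}\subset\Delta_S\cap\Delta_{gS}$ with $a'y=ay$ and $b'y=by$. Since $f$ is invariant under the derived groups of $\Delta_S$ and $\Delta_{gS}$, we have
\[f(aby)=f(ab'y)=f(b'ay)=f(b'a'y)=f(a'b'y)=f(a'by)=f(ba'y)=f(bay).\]
So $a$ and $b$ commute on $B$.

Let $\Gamma_1$ be the connected normal subgroup of $\Gamma$ generated by all $\Gamma[gS]$, $g\in\Gamma$. We have shown that it acts commutatively on $B$. So $\Gamma_2=[\Gamma_1,\Gamma_1]$ satisfies $A^{\Gamma_2}\supset B\supsetneq A^\Gamma$, and $\Gamma_2[x]\subset\Gamma[x]$. By induction the closure of $\Gamma_2$ is nested. Then the closure of $\Gamma_1$ is nested by Corollary~\ref{cor:ext}(a), and the closure of $\Gamma$ is nested by Corollary~\ref{cor:ext}(b).
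\end{proof}

\section{Conclusion}

We begin with connected subgroups that need not be closed.

\begin{theorem}\label{th:local}
For a connected subgroup $\Gamma\subset\Aut(X)$ and a point $x\in X$, the following are equivalent:
\begin{enumerate}[(i)]
\item every element of $\Gamma$ is algebraic;
\item $\Gamma[x]$ is solvable;
\item the closure of $\Gamma$ is nested.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:first} and Proposition~\ref{pr:Kolchin} give (i)$\Rightarrow$(ii). Corollary~\ref{cor:ext} and Proposition~\ref{pr:local} give (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(i) is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications $(4)\Rightarrow(3)\Rightarrow(2)$ and $(4)\Rightarrow(1)$ are immediate. Fix $x\in X$. By Propositions~\ref{pr:limit} and~\ref{pr:local}, condition (4) holds as soon as any finitely many connected unipotent algebraic subgroups of the closed connected group $G[x]$ generate an algebraic group.

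Assume (1). Two such subgroups generate a connected algebraic subgroup of $G[x]$, which is again unipotent by Lemma~\ref{lem:first}. By induction the same holds for any finite number of them. So $(1)\Rightarrow(4)$.

Assume (2). By Lemma~\ref{lem:first}, the unipotent elements of $G[x]$ form a subgroup. So the connected group $\U(G[x])$ consists of unipotent elements, and its closure is nested by Theorem~\ref{th:local}. Thus $(2)\Rightarrow(4)$.

Assume (4), and let $\TT\subset G$ be a torus of maximal dimension. Each bounded subset of $G$ lies in a connected algebraic subgroup $D\supset\TT$ of $G$, and $D=\TT\cdot\U(D)$. So $G=\TT\cdot\U(G)$. The group $\TT\cap\U(D)$ is a maximal torus of the connected normal subgroup $\U(D)$. Being connected, it stabilizes as $D$ grows, and then equals $\TT\cap\U(G)$. For such $D$ we get $D\cap\U(G)=\U(D)$. Hence $\U(G)$ is closed, and so nested. This proves $(4)\Rightarrow(5)$. The converse is Lemma~\ref{lem:ext}(b).

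In characteristic zero, each non-trivial unipotent element of the closed group $G$ lies in a $\G_a$-subgroup of $G$. So condition (1) for $\G_a$-subgroups implies (2).
\end{proof}

We now specialize to the full group. In characteristic zero the next statement is due to \name{Perepechko} and \name{Regeta} \cite{PR1,PR2} and \name{Perepechko} \cite{Pe26}.

\begin{corollary}\label{cor:full}
In any characteristic, the following are equivalent:
\begin{enumerate}[(i)]
\item $\SAut(X)$ is abelian;
\item every element of $\SAut(X)$ is algebraic;
\item all non-trivial $\G_a$-actions on $X$ have the same invariants;
\item $\Aut^\circ(X)$ is nested.
\end{enumerate}
If they hold, then $\SAut(X)$ is closed and $\Aut^\circ(X)=\Aut_{\alg}(X)=\TT\ltimes\SAut(X)$ for a torus $\TT$.
\end{corollary}
\begin{proof}
Let $f\mapsto\sum\partial_j(f)s^j$ be a non-trivial $\G_a$-action with invariant algebra $B$. If $y\in A$ has the least positive degree $d$ in $s$, and $b=\partial_d(y)$, then $b\in B$ and $A_b=B_b[y]$ is a polynomial ring \cite[Lemma 2.2]{Cr}. So $B$ has transcendence degree $\dim X-1$. For $c\in B$, the substitution $s\mapsto cs$ gives another $\G_a$-action, the \emph{replica} by $c$.

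Each of (i) and (iv) implies (ii). Assume (ii). If $\dim X\le1$, then (iii) holds because $B=\K$. Otherwise fix $x\in X$. By Theorem~\ref{th:local} and Lemma~\ref{lem:first}, the closure $\Delta$ of $\SAut(X)[x]$ is ind-unipotent. Given an action as above, choose $0\ne c\in B\cap\m_x^2$. For each $c'\in B$ the replica by $cc'$ lies in $\Delta$. In particular $\Delta\neq1$, and by Lemma~\ref{lem:flag}(a) we can fix a non-trivial $\G_a$-action $\zeta$ that commutes with $\Delta$. Every element $z$ of $\zeta$ satisfies
\[z\big((cc')^j\partial_jf\big)=(cc')^j\partial_j(zf).\]
Choose $f$ and $j\ge1$ with $\partial_jf\ne0$, and compare with the case $c'=1$. We get $z(c')^j=c'^j$. Hence $B\subset A^\zeta$, and $B=A^\zeta$ because the transcendence degrees agree. This proves (iii).

Assume (iii). Let $U$ be a non-trivial connected unipotent algebraic subgroup, and use the notation above for a central $\G_a\subset U$. The operator $\partial_d$ maps the elements of degree at most $d$ onto a non-zero $U$-stable subspace of $B$. So we can choose $y$ such that $b$ is $U$-invariant. Suppose that $U$ acts non-trivially on $B$. Then Lemma~\ref{lem:flag}(a) gives a non-trivial $\G_a$-action on $B$ fixing $b$. Extend it to $A_b=B_b[y]$ by fixing $y$. Its replica by a high power of $b$ preserves $A$ and is non-trivial on $B$, contrary to (iii).

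So every such $U$ fixes the common invariant algebra $B$. Being unipotent, it acts on the affine line $\operatorname{Spec}(\Frac(B)\otimes_BA)$ by translations. Hence $\U(\Aut^\circ(X))$ is abelian, and it is killed by $p$ in characteristic $p$. Each $U$ is therefore a vector group, and $\U(\Aut^\circ(X))=\SAut(X)$. This gives (i). Theorem~\ref{main} gives (iv) and the last assertion; the product is semidirect because $\SAut(X)$ consists of unipotent elements.
\end{proof}

Two examples show that the hypotheses of Theorem~\ref{main} are needed.

\begin{example}\label{ex:closed}
Let $\Gamma\subset\Aut(\A^2)$ be the connected group generated by the two one-dimensional tori
\[(x,y)\mapsto\big(ax+(a^2-a)y^2,\ ay\big),\qquad(x,y)\mapsto\big(ax,\ ay+(a^2-a)x^2\big),\qquad a\in\K^\times.\]
An alternating product of $m$ non-trivial elements of these tori has degree $2^m$. So $\Gamma$ is their free product, and only the elements conjugate into one of the tori are algebraic. Thus $\Gamma$ has no non-trivial unipotent element. It satisfies (1) and (2), but not (3).
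\end{example}

\begin{example}\label{ex:Witt}
Let $\operatorname{char}\K=p\ge5$. Let $W_2(\K)$ be the ring of Witt vectors of length two, and regard $H=\SL_2(W_2(\K))$ as a connected algebraic group of dimension $6$. The group $G$ of morphisms $\varphi\colon\A^1\to H$ acts on $X=\A^1\times H$ by $(z,h)\mapsto(z,\varphi(z)h)$. It is closed in $\Aut(X)$, as it consists of the automorphisms that fix $z$ and commute with the right translations. It is connected, as $\varphi(sz)$, $s\in\K$, joins $\varphi$ to a constant.

Suppose that $h=1+n\in H$ satisfies $h^p=1$. Then $n^2\equiv0$ modulo $p$, so $pn^2=n^4=0$ and $h^p=1+pn$. Hence $h$ lies in the commutative kernel of $H\to\SL_2(\K)$. It follows that all $\G_a$-subgroups of $G$ commute. Nevertheless $G$ is not nested, since it contains a lift of $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)\in\SL_2(\K[z])$, whose powers have unbounded degree.
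\end{example}

\end{document}
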